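\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbf R}
\newcommand{\st}{\Sigma_2}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mn}[1]{\Vert#1\Vert}

\begin{document}

\title[A sharp Hessian condition]{A sharp Hessian condition for operators of subprincipal type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

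\section{Introduction}

Let $P\in\Psi^m_{cl}(X)$ be a properly supported classical pseudodifferential operator on a $C^\infty$ manifold $X$ of dimension $n$, with principal symbol $p$ and subprincipal symbol $p_s$. We study necessary conditions for the local solvability of $Pu=v$ when $p$ vanishes to at least second order on an involutive manifold $\st$.

An operator of principal type is solvable precisely when it satisfies the Nirenberg--Treves condition $(\Psi)$. This forbids sign changes of $\im ap$ from $-$ to $+$ along the null bicharacteristics of $\re ap$, for $a\ne0$. The necessity is due to Moyer and H\"ormander~\cite{Hnec}, and the sufficiency to Dencker~\cite{Dnt}. The order of the sign change plays no role in these theorems.

At involutive double characteristics the subprincipal symbol enters. For real $p$, sign changes of $\im p_s$ along the leaves of $\st$ obstruct solvability; see Mendoza and Uhlmann~\cite{MU}, Dencker~\cite{Dlim}, and Borgeke~\cite{Bor} for a semiclassical version. In~\cite{Dsub} Dencker considered the directions transversal to the leaves and introduced condition Sub($\Psi$), which is $(\Psi)$ for the restriction of $p_s$ to $\st$. His Theorem~2.7 says that Sub($\Psi$) is necessary when $p_s$ is essentially constant on the leaves, provided that either the sign change has finite order or
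\begin{equation}\label{old}
\mn{\hess p}+|dp_s\wedge d\overline p_s|\le C|p_s|^\varepsilon,\qquad\varepsilon>0,
\end{equation}
on all the nearby semibicharacteristics.

The sequel~\cite{Dtype} treats the stronger conditions $\mathrm{Sub}_k(\Psi)$. These also involve sign changes on the conormal bundle of $\st$, which we do not consider. Its hypotheses again include a power bound for the Hessian, as well as conditions on the normal derivatives of the symbol. Its examples, related to the evolution operators of~\cite{CCP,CPT}, show that extra hypotheses are needed for $\mathrm{Sub}_2(\Psi)$. Sufficient conditions for real $p$ are given in~\cite{Dsuf}. To our knowledge, it has not been decided whether \eqref{old} is needed for the necessity of Sub($\Psi$) itself.

We answer this question. The condition on $dp_s\wedge d\overline p_s$ can be removed entirely. The condition on the Hessian can be weakened to an integral condition (H) over a single semibicharacteristic and a single sequence of scales, which holds automatically for sign changes of finite order (Theorem~\ref{main}). What is left cannot be removed. For the operators $D_t+if(t)D_x+b(t)D_y^2$ with real $b$, the failure of (H) is equivalent to the existence of a term of order zero that makes the operator solvable (Theorem~\ref{converse}). As a consequence we determine exactly which functions of $|p_s|$ can replace the power in~\eqref{old} (Corollary~\ref{moduli}).

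\section{Statement of results}

We let $P$ act on half densities, so that $p$ and
$p_s=p_{m-1}+\frac i2\sum_j\partial_{x_j}\partial_{\xi_j}p$
are functions on $T^*X\setminus0$. Throughout we assume that
\begin{equation}\label{double}
p=0\ \text{ and }\ dp=0\ \text{ on a conic, non-radial, involutive manifold }\st .
\end{equation}
Non-radial means that the radial vector field is nowhere tangent to the symplectic leaves $L$ of $\st$. As in~\cite{Dsub}, the subprincipal symbol is required to satisfy
\begin{equation}\label{leaf}
\big|dp_s|_{TL}\big|\le C|p_s|\qquad\text{on }\st .
\end{equation}
A \emph{section} of $\st$ is a conic submanifold $\Sigma_0$ along which $T\st=T\Sigma_0\oplus TL$. It is symplectic, and it is a local model for the space of leaves.

\begin{defn}\label{semi}
Let $\Sigma_0$ be a section, and let $a\ne0$ be smooth and homogeneous of degree $2-m$. A \emph{subprincipal semibicharacteristic} is a compact arc $\Gamma=\{\gamma(t):t\in I\}$ of an oriented null bicharacteristic of $\re ap_s|_{\Sigma_0}$ in $\Sigma_0$ such that
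\begin{itemize}
\item[(i)] the projection of $\gamma$ to the cosphere bundle is an embedding;
\item[(ii)] $\dot\gamma=H_{\re ap_s}$ on every interval where $p_s\circ\gamma\equiv0$.
\end{itemize}
We say that Sub($\Psi$) \emph{fails on} $\Gamma$ if $\im ap_s(\gamma(t_1))<0<\im ap_s(\gamma(t_2))$ for some $t_1<t_2$.
\end{defn}

In (ii) the Hamilton field is taken in $T^*X$. By~\eqref{leaf} the equality always holds modulo $TL$ at the zeros of $p_s$. Thus (ii) only specifies the position of $\Gamma$ in the leaves, as is done in \cite[Section~3]{Dsub} by following the flow of $H_{\re ap_s}$. When \eqref{leaf} holds, $P$ is of subprincipal type along $\Gamma$ in the sense of~\cite{Dsub}.

\begin{defn}
Assume that Sub($\Psi$) fails on $\Gamma$. Let $\mn{\hess p}_*(t)$ be the supremum of $\mn{\hess p}$ over the ball of a fixed small radius about $\gamma(t)$ in its leaf. For small $\sigma>0$ put
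\[
\mathcal H(\sigma)=\inf\int_{t_1}^{t_2}\mn{\hess p}_*(t)\,dt,
\]
where the infimum is over all $t_1<t_2$ with $\im ap_s(\gamma(t_1))\le-\sigma$ and $\im ap_s(\gamma(t_2))\ge\sigma$. \emph{Condition} (H) holds if, for some radius and some $\varepsilon>0$,
\begin{equation}\tag{H}
\liminf_{\sigma\to0}\sigma^{-\varepsilon}\mathcal H(\sigma)<\infty .
\end{equation}
\end{defn}

Following \cite[Section 26.4]{H}, we call $P$ \emph{solvable at} $\Gamma$ if there is an integer $N$ such that every $v\in H^{loc}_{(N)}(X)$ admits $u\in\mathcal D'(X)$ with $\wf(Pu-v)\cap\Gamma=\emptyset$. This follows from local solvability at the projection of $\Gamma$ to $X$. Our main result is the following.

\begin{thm}\label{main}
Let $P\in\Psi^m_{cl}(X)$ satisfy \eqref{double}. Assume that {\rm Sub($\Psi$)} fails on the subprincipal semibicharacteristic $\Gamma$, that \eqref{leaf} holds near $\Gamma$, and that {\rm(H)} holds. Then $P$ is not solvable at $\Gamma$.
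\end{thm}

Condition (H) holds in both cases of \cite[Theorem 2.7]{Dsub}. In fact, a sign change of order $k$ gives $\mathcal H(\sigma)=O(\sigma^{1/k})$. In general we may choose $[t_1,t_2]$ so that $|ap_s\circ\gamma|\le\sigma$ there. Then $p_s=O(\sigma)$ on the balls in the leaves by \eqref{leaf}, so these balls are within distance $O(\sigma)$ of $\{\re ap_s=0\}\cap\st$. The Hessian part of \eqref{old}, with $\varepsilon\le1$, now gives $\mathcal H(\sigma)=O(\sigma^\varepsilon)$. If $p$ vanishes to third order on $\st$, then $\mathcal H=0$.

For the converse, let $f,b\in C^\infty(\br)$ be real, with $tf(t)\ge0$ and $f(\pm1)\neq0$, and put
\begin{equation}\label{model}
P_V=D_t+if(t)D_x+b(t)D_y^2+V(t,y)\qquad\text{on }\br^3 .
\end{equation}
Here $p=b\eta^2$, $\st=\{\eta=0\}$ and $p_s=\tau+if\xi$. So \eqref{leaf} holds, and Sub($\Psi$) fails on $\Gamma=\{(t,0,0;0,1,0):|t|\le1\}$.

\begin{thm}\label{converse}
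The operators $P_V$, $V\in C^\infty$, are all non-solvable at $\Gamma$ if and only if {\rm(H)} holds. If {\rm(H)} fails, there is a real $V\in C^\infty$ such that
\begin{equation}\label{apriori}
\mn u_{(0)}\le C\mn{P_V^*u}_{(1)},\qquad u\in C_0^\infty(\{|t|<2,\ |y|<1\}).
\end{equation}
Hence $P_Vu=v$ has a solution $u\in H_{(-1)}$ in this slab for every $v\in L^2$.
\end{thm}

\begin{cor}\label{moduli}
Let $\omega$ be nondecreasing on $[0,\infty)$ and vanish only at $0$. The following are equivalent.
\begin{itemize}
\item[(i)] If $P$ satisfies \eqref{double}, {\rm Sub($\Psi$)} fails on $\Gamma$, and \eqref{leaf} and $\mn{\hess p}\le C\omega(|p_s|)$ hold on $\st$ near $\Gamma$, then $P$ is not solvable at $\Gamma$.
\item[(ii)] $\liminf_{\sigma\to0}\sigma^{-\varepsilon}\omega(\sigma)<\infty$ for some $\varepsilon>0$.
\end{itemize}
When {\rm(ii)} fails, there is a counterexample to {\rm(i)} which is a differential operator and satisfies $|dp_s\wedge d\overline p_s|\le C|p_s|^{1/2}$.
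\end{cor}

The two examples below are verified in Section~\ref{sconv}.

\begin{exe}\label{ex1}
Take $f(t)=\sgn(t)e^{-1/|t|}$ and $b(t)=t^2$ in \eqref{model}. Then $\mathcal H(\sigma)$ is of size $|\log\sigma|^{-3}$, so some $P_V$ is solvable at $\Gamma$. But $P_0$ is not. Thus, beyond (H), solvability is not determined by $p$ and $p_s$.
\end{exe}

\begin{exe}\label{ex2}
The operator $D_t+(ty+it^3)D_x+D_y^2$ is of subprincipal type. On the same $\Gamma$ it violates Sub($\Psi$) with a sign change of order three, so (H) holds. Nevertheless it satisfies \eqref{apriori}. Thus \eqref{leaf} cannot be omitted from Theorem~\ref{main} either.
\end{exe}

\begin{rem}
We use \eqref{leaf} only as an inequality, and avoid the factorization in \cite[Lemma 2.1]{Dsub}, which is not always available. For instance, $\tau+i(1+y)t\xi$ satisfies \eqref{leaf} near $y=0$, $\xi=1$, but its quotient by $\tau+it\xi$ is discontinuous.
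\end{rem}

To prove Theorem~\ref{main} we construct approximate solutions of $P^*u=0$. The idea of treating the derivatives along the leaves as perturbations that are small in $L^1(dt)$ is taken from \cite[Section 6]{Dsub}. The new point is the choice of the curve on which the solutions concentrate. Instead of the minimal bicharacteristics of~\cite{Hnec} we use a generic nearby curve, first in $\st$ and then slightly outside $\st$. On this curve all the transversal variation of the symbol is a perturbation, and no eikonal equation has to be solved.

\section{The normal form}

From now on $A\ls B$ means $A\le CB$, uniformly along the sequences considered, and $A\asymp B$ means $A\ls B\ls A$. A family is \emph{bounded in $C^\infty$} if each derivative is uniformly bounded. In the coordinates $(t,x,y;\tau,\xi,\eta)$ we write $w=(x,\xi)$ and $W=(w,y,\eta)$, and we use the maximum norm for these variables. In this section and in Sections~\ref{schoice} and~\ref{sproof} we assume the hypotheses of Theorem~\ref{main}, with $\varepsilon\le1$.

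\begin{prop}\label{normal}
There are homogeneous symplectic coordinates near $\Gamma$ in which $\st=\{\eta=0\}$ and $\gamma(t)$ is the point $(t,\tau,W)=(t,0,w^0,0,0)$. After conjugation with elliptic Fourier integral operators and multiplication with an elliptic operator,
\begin{equation}\label{nf}
P^*=Q+\sum_{j,k}U_j'B_{jk}U_k
\end{equation}
microlocally near $\Gamma$. Here $U_j,U_j'\in\Psi^1_{cl}$ have principal symbol $\eta_j$. The principal symbols $b=(b_{jk})$ of $B_{jk}\in\Psi^0_{cl}$ satisfy $\mn b\asymp\mn{\hess p}$ on $\st$. The principal symbol of $Q\in\Psi^1_{cl}$ is
\begin{equation}\label{q}
q=e(t,\tau,W)\big(\tau+r(t,W)\big)+iG(t,W),
\end{equation}
with $r$, $G$ real and $\re e>0$. The function $f(t,w)=G(t,w,0,0)$ satisfies $f(t,w^0)=-\im ap_s(\gamma(t))$, and
\begin{gather}
|\partial_yr|+|\partial_yG|\ls|f|,\qquad |r|+|G-f|\ls|y||f|\qquad\text{when }\eta=0,\label{gron}\\
\partial_\eta r(t,w^0,0,0)=0\quad\text{on every interval where }f(t,w^0)\equiv0.\label{lift}
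\end{gather}
\end{prop}

\begin{proof}
A conic neighborhood of $\Gamma$ in $\st$ is fibered over $\Sigma_0$ by balls in the leaves. Extend $\re ap_s|_{\Sigma_0}$ to a function $\phi$ that is constant on these balls. Extend $\phi$ further off $\st$, homogeneously, so that along $\Sigma_0$ its differential vanishes on the symplectic complement of $T\Sigma_0$. This is possible since the complement meets $T\st$ in $TL$. Then $H_\phi$ is tangent to $\st$ and to $\Sigma_0$, and $\gamma$ is an integral curve.

Near one point $\gamma(t_0)$, the homogeneous Darboux theorems \cite[Theorems 21.1.9 and 21.2.4]{H} give coordinates with $\st=\{\eta=0\}$ and $\phi|_{\st}=\tau$. The section is a graph $y=k(t,\tau,w)$ in $\st$, and the time one flow of $-k\cdot\eta$ turns it into $\{y=\eta=0\}$. Now keep $W$ on the hypersurface $t=t_0$, continue it as a constant along $H_\phi$, let $t$ be the flow parameter and put $\tau=\phi$. By Definition~\ref{semi}(i) these are homogeneous symplectic coordinates near all of $\Gamma$. The equations of $\st$ and $\Sigma_0$ are preserved.

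Write $\overline p=\sum c_{jk}\eta_j\eta_k$ with $c_{jk}=c_{kj}$. Quantize $\eta_j$ and $c_{jk}$ on $X$ by operators $U_j$ and $C_{jk}$ with vanishing subprincipal symbols. The subprincipal symbol of $\sum U_jC_{jk}U_k$ is
\[
\frac1{2i}\sum_{j,k}\big(\{\eta_j,c_{jk}\}\eta_k+\eta_j\{c_{jk},\eta_k\}\big)=0,
\]
so $P^*-\sum U_jC_{jk}U_k$ has order $m-1$ and principal symbol $\overline p_s$. Multiply from the left by an elliptic $C$ with principal symbol $\overline a$, and put $U_j'=CU_jC^{-1}$ and $B_{jk}=CC_{jk}$. Egorov's theorem gives \eqref{nf} with $q=\overline{ap_s}$.

Since $\re q=\tau$ on $\Sigma_0$, the set $\re q=0$ is a graph $\tau=-r(t,W)$, with $r=0$ when $y=\eta=0$. If $G$ is the value of $\im q$ on this graph, Taylor's formula gives \eqref{q}. Implicit differentiation and \eqref{leaf} give $|\partial_yr|+|\partial_yG|\ls|G|$ when $\eta=0$, so \eqref{gron} follows from Gronwall's inequality. Finally, \eqref{lift} follows from Definition~\ref{semi}(ii).
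\end{proof}

Let $c^w$ denote the Weyl quantization of $c$ with Planck constant $1/\lambda$. We use the standard semiclassical calculus, see~\cite{Z}. A sequence $u$ bounded in $L^2$, with parameters $\lambda\to\infty$, is \emph{concentrated} in a compact set $K\subset T^*\br^n\setminus0$ if $u-c^wu=O(\lambda^{-\infty})$ in $\mathcal S$ whenever $c\in C_0^\infty$ equals $1$ near $K$.

\begin{lem}\label{noquasi}
If $P$ is solvable at $\Gamma$, there are a neighborhood $\mathcal U$ of $\Gamma$ and a number $N_0$ such that no sequence with $\mn u=1$, concentrated in a compact subset of $\mathcal U$, satisfies $\mn{P^*u}\ls\lambda^{-N_0}$.
\end{lem}

\begin{proof}
Solvability is preserved by the reductions above \cite[Proposition 26.4.4]{H}. By \cite[Lemma 26.4.5]{H} there are $N$, $\nu$ and a pseudodifferential operator $A$ with $\wf(A)\cap\Gamma=\emptyset$ such that
\[
\mn u_{(-N)}\ls\mn{P^*u}_{(\nu)}+\mn u_{(-N-n)}+\mn{Au}_{(0)}
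\]
for test functions supported in a fixed neighborhood of the projection of $\Gamma$. Take $\mathcal U$ small and disjoint from $\wf(A)$. A concentrated sequence can be cut off with negligible error. It satisfies $\mn u_{(k)}\asymp\lambda^k$, $Au=O(\lambda^{-\infty})$ and $\mn{P^*u}_{(\nu)}\ls\lambda^\nu\mn{P^*u}+O(\lambda^{-\infty})$. Thus $N_0=N+\nu+1$ will do.
\end{proof}

On sequences concentrated near $\Gamma$, the operator \eqref{nf} agrees modulo $O(\lambda^{-\infty})$ with an operator
\begin{equation}\label{scl}
\mathcal P=(\lambda q+q_0)^w+\sum_{j,k}(\lambda\vartheta_j+\vartheta'_{j0})^w(b_{jk}+\lambda^{-1}b_{jk0})^w(\lambda\vartheta_k+\vartheta_{k0})^w,
\end{equation}
where $\vartheta=\eta$ near $\Gamma$. All the symbols are bounded in $C^\infty$, and only those with an index $0$ depend on $\lambda$.

We shall often use the following elementary interpolation inequality. On a box with all sides of length at least $\rho$, in the $L^1$ or the $L^\infty$ norm,
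\begin{equation}\label{interp}
\mn{\partial^\alpha F}\le C_N\rho^{-|\alpha|}\Big(\mn F+\rho^N\max_{|\beta|=N}\mn{\partial^\beta F}\Big),\qquad|\alpha|<N .
\end{equation}

\section{The Transport Equations}

An interval $J=[t_-,t_+]$ is an \emph{$s$-crossing} of a real continuous function $g$ if $g(t_-)=s>0$, $g(t_+)=-s$ and $|g|\le s$ on $J$. Any interval at whose left end $g\ge s$, and at whose right end $g\le-s$, contains an $s$-crossing. An \emph{$h$-ellipsoid} with center $W_0$ is the image of the Euclidean unit ball under $Z\mapsto W_0+h^{1/2}SZ$, where $S$ is linear and symplectic.

\begin{prop}\label{transport}
Let $0<\kappa\le1/2$. Suppose that for a sequence $s\to0$ we are given operators of the form \eqref{scl}, with arbitrary symbols bounded in $C^\infty$, and the following data:
\begin{itemize}
\item functions $e(t)$, $g(t)$ bounded in $C^\infty$, with $\re e\gs1$ and $g$ real;
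\item an $s$-crossing $J$ of $g$, of length $T$;
\item an $sT$-ellipsoid $E$ with center $W_0$ and diameter $\ls s^\kappa$;
\item a number $\mu\ge1$.
\end{itemize}
Assume that the segments $J\times\{0\}\times\{W_0\}$ converge to a compact set $K\subset T^*\br^n\setminus0$, and that
\begin{gather}
|q-e(t)\tau-ig(t)|\ls s^{1+\kappa},\quad|\vartheta|\ls\mu sT\qquad\text{for }t\in J,\ |\tau|\le s,\ W\in E,\label{hyp1}\\
\mu^2\Big(sT+\int_J\sup_{W\in E}\mn{b(t,0,W)}\,dt\Big)\ls s^\kappa.\label{hyp2}
\end{gather}
Put $\lambda=s^{-1-\kappa/4}/T$. Then for every $N_0$ there is a sequence $u$ concentrated in $K$ with $\mn u=1$ and $\mn{\mathcal Pu}\ls\lambda^{-N_0}$.
\end{prop}

\begin{proof}
Put $\Omega=\lambda s=s^{-\kappa/4}/T$. Since $s\ls T\ls1$, we have $\Omega\gs s^{-\kappa/4}$ and $s^{-1}\ls\lambda\ls s^{-3}$. With the map $S$ of $E$, define $Z$ by $W=W_0+\lambda^{-1/2}SZ$. The unit ball in $Z$ is contained in $E$. The operators $Z_j^w$ satisfy the canonical commutation relations with Planck constant $1$, and $(\tau/s)^w=D_t/\Omega$. Let $\mathcal M$ be the space of sequences $u\in\mathcal S(\br^n)$, supported in $t\in J$, for which $\mn{(D_t/\Omega)^j(Z^w)^\alpha u}$ is bounded for all $j$, $\alpha$.

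We first replace the symbols by Taylor polynomials in $Y=(\tau,W-W_0)$. Each $Y_j^w$ maps $\mathcal M$ into $s^\kappa\mathcal M$. If $c$ is bounded in $C^\infty$ and $c_M$ is its Taylor polynomial of degree $M-1$ in $Y$, then
\begin{equation}\label{remainder}
\mn{(c-c_M)^wu}\ls s^{\kappa M},\qquad u\in\mathcal M .
\end{equation}
In fact, $c-c_M=\sum_{|\alpha|=M}c_\alpha Y^\alpha$ with $c_\alpha$ bounded in $C^\infty$. For any symbol $d$ we have $(dY_j)^w=d^wY_j^w+\lambda^{-1}(d')^w$, where $d'$ is a constant multiple of a first derivative of $d$. Each use of this formula either removes one factor $Y_j$ and gains $s^\kappa$, or removes at most two and gains $\lambda^{-1}\ls s^{2\kappa}$. Now \eqref{remainder} follows from $L^2$ boundedness.

By \eqref{remainder} the sequences in $\mathcal M$ are concentrated in $K$, since their Schwartz seminorms grow polynomially in $\lambda$. Let $\mathcal P_M$ be obtained by replacing each symbol in \eqref{scl} by its Taylor polynomial. Since $c_M^w$ preserves $\mathcal M$, we get $\mn{(\mathcal P-\mathcal P_M)u}\ls\lambda^2s^{\kappa M}$ on $\mathcal M$. We take $M$ so large that $s^{\kappa M}\le\lambda^{-2}$.

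Next we claim that on $J$
\begin{equation}\label{split}
\mathcal P_M=e(t)D_t+i\lambda g(t)+d(t)+\sum_{j,\alpha}c_{j\alpha}(t)(D_t/\Omega)^j(Z^w)^\alpha,
\end{equation}
where the sum is finite, $d$ is bounded in $C^\infty$, and for all $k$
\begin{equation}\label{small}
\mn{\partial_t^kc_{j\alpha}}_{L^1(J)}\ls s^{\kappa/2}\Omega^k,\qquad\mn{\partial_t^kc_{j\alpha}}_{L^\infty(J)}\ls s^{\kappa/2}\Omega^{k+1}.
\end{equation}
By the equivalence of norms on polynomials, the coefficients of $c_M$ in the variables $(\tau/s,Z)$ are $\ls\sup_{|\tau|\le s,\,W\in E}|c|+s^{\kappa M}$ for each $t$. This gives the following bounds.
\begin{itemize}
\item The coefficients of $\lambda(q-e\tau-ig)$ are $O(\lambda Ts^{1+\kappa})=O(s^{3\kappa/4})$ in $L^1(J)$.
\item Those of $q_0-q_0(t,0,W_0)$ are $O(s^\kappa)$.
\item Those of the two outer factors in the sum in \eqref{scl} are $O(\mu s^{-\kappa/4})$.
\item Those of the middle factor are $O(s^\kappa/\mu^2)$ in $L^1(J)$, by \eqref{hyp2}.
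\end{itemize}
All these coefficients are $O(\lambda)$ in $C^\infty$, and $\Omega^{-N}$ is smaller than any given power of $s$ when $N$ is large. So \eqref{interp} with $\rho=1/\Omega\le T$ shows that each $t$ derivative costs at most a factor $\Omega$ in these bounds. Multiplying and reordering the factors gives \eqref{split}, with $d=q_0(t,0,W_0)+D_te/2$, and the first bound in \eqref{small}. The second follows from $\mn c_{L^\infty}\le\mn c_{L^1}/T+\mn{c'}_{L^1}$. In the same way $|\partial_t^k(\lambda g)|\ls\Omega^{k+1}$ on $J$.

Let $t_0$ be a maximum point on $J$ of a primitive of $g\re(1/e)$, and put
\[
\Theta(t)=\exp\int_{t_0}^t\frac{\lambda g-id}{e}\,dt' .
\]
This is annihilated by the first three terms of \eqref{split}, and $|\Theta|\ls1$ on $J$. With $\rho=\min(T,s^{\kappa/8})$, \eqref{interp} gives $|g'|\ls s/\rho$ on $J$. Hence $g\ge s/2$ on an initial interval of length $\gs\rho$, and $g\le-s/2$ on a final one. Since $\lambda s\rho\gs s^{-\kappa/8}$ and $|\Theta'/\Theta|\ls\Omega$, we find for some $c>0$ that
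\begin{equation}\label{theta}
|\Theta(t)|\ls e^{-cs^{-\kappa/8}}\ \text{ if }|t-t_\pm|\le1/\Omega,\qquad|\Theta(t)|\gs1\ \text{ if }|t-t_0|\le1/\Omega .
\end{equation}
Moreover $\Theta^{-1}e^{-1}\mathcal P_M\Theta=D_t+\mathcal R$, where $\mathcal R$ is a sum as in \eqref{split} whose coefficients satisfy \eqref{small}.

Let $v_0(x,y)$ be the normalized ground state of $\sum(Z_j^w)^2$. The norms $\mn{(Z^w)^\alpha v_0}$ do not depend on $s$. We solve the transport equations
\[
D_tv_{k+1}=-\mathcal Rv_k,\qquad v_{k+1}(t_0)=0 .
\]
By induction on $k$,
\[
\sup_{t\in J}\mn{(D_t/\Omega)^j(Z^w)^\alpha v_k(t)}_{L^2(\br^{n-1})}\ls s^{k\kappa/2}\qquad\text{for all }j,\alpha .
\]
For $j=0$ we integrate and use the first bound in \eqref{small}. For $j>0$ we differentiate the equation and use the second.

Take $\chi\in C_0^\infty(J)$ equal to $1$ except within $1/\Omega$ of $t_\pm$, with $|\chi^{(k)}|\ls\Omega^k$. Then $u=\chi\Theta\sum_{k\le M}v_k$ belongs to $\mathcal M$. By \eqref{theta} we have $\mn u\gs\Omega^{-1/2}$, and the errors caused by $\chi$ are $O(s^\infty)$. Since $(D_t+\mathcal R)\sum_{k\le M}v_k=\mathcal Rv_M$, we obtain
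\[
\mn{\mathcal Pu}\ls\lambda^2s^{\kappa M}+\Omega s^{\kappa M/2}.
\]
It remains to normalize $u$ and to choose $M$ large.
\end{proof}

\section{The Choice of Bicharacteristic}\label{schoice}

Fix a small open neighborhood $\mathcal U$ of $\Gamma$. We say that $f$ has a \emph{finite sign change} if, for some point $(t_0,0,w_0,0,0)\in\mathcal U$, the function $f(\cdot,w_0)$ has a zero of finite order at $t_0$ and changes sign there from $+$ to $-$. This is the finite order case of~\cite{Dsub}, and it follows quickly from Proposition~\ref{transport}.

\begin{prop}\label{finite}
If $f$ has a finite sign change, then Proposition~\ref{transport} applies to $P^*$ with $K$ a point of $\mathcal U$.
\end{prop}

\begin{proof}
Choose a finite sign change $(t_0,w_0)$ of the least possible order $k$. For $w$ near $w_0$ the function $f(\cdot,w)$ changes sign from $+$ to $-$ near $t_0$, at a zero of order at most $k$. By minimality the order is $k$, so this zero is the unique zero $\theta(w)$ of $\partial_t^{k-1}f$. Thus $\theta$ is smooth, and $f=-c(t,w)(t-\theta(w))^k$ with $c>0$ smooth.

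Put $g(t)=f(t,w_0)$, $W_0=(w_0,0,0)$ and $e(t)=e(t,0,W_0)$. The $s$-crossing $J$ at $t_0$ has length $T\asymp s^{1/k}$, so $h=sT\ls T^2$. Let $E$ have the semiaxes $T^{1/3}$ in $y$ and $sT^{2/3}$ in $\eta$. In $w$ we use orthonormal symplectic axes, the first of which is parallel to $\nabla\theta(w_0)$. We take the semiaxis $h^{1/2}T^{1/4}$ on the first axis, $h^{1/2}T^{-1/4}$ on the conjugate one, and $h^{1/2}$ on the others.

On $E$ we have $|w-w_0|\ls T^{3/4}$ and $|\theta(w)-t_0|\ls T^{5/4}$. Hence $|f(t,w)-g(t)|\ls sT^{1/4}$ on $J\times E$. By \eqref{gron}, $|r|+|G-f|\ls|y||f|+|\eta|\ls sT^{1/3}$ there. Thus \eqref{hyp1} and \eqref{hyp2} hold with $\mu=T^{-1/3}$ and $\kappa=1/(4k)$.
\end{proof}

In the remaining case we move to a nearby bicharacteristic on which $f$ controls its own transversal derivatives. The tool is a variant of Cartan's lemma for polynomials.

\begin{lem}\label{generic}
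Let $F_1,\dots,F_k$ be real functions on $I\times\{|w-w^0|\le\ell\}$, where $\ell\le|I|\ls1$, whose derivatives of order $N$ are bounded by $M$. Then there is a $w_1$ with $|w_1-w^0|\le\ell$ such that
\[
\sup_J|\partial_wF_i(\cdot,w_1)|\ls\ell^{-2}\Big(\sup_J|F_i(\cdot,w_1)|+M\ell^N\Big)
\]
for all $i$ and all intervals $J\subset I$ with $|J|\ge\ell$.
\end{lem}

\begin{proof}
It suffices to consider $|J|=\ell$. Choose $O(1/\ell)$ points $t_\nu\in I$ so that every such $J$ contains one of them. Write the Taylor polynomial of degree $N-1$ of $F_i$ at $(t_\nu,w^0)$ as $\sum_j\pi_{i\nu j}(w)((t-t_\nu)/\ell)^j$. When $|t-t_\nu|\le\ell$ the remainder is $O(M\ell^N)$, and its $w$ derivatives are $O(M\ell^{N-1})$.

A nonzero polynomial $\pi$ of degree less than $N$ in one variable satisfies $|\pi'|\le\Lambda|\pi|$ at distance at least $N/\Lambda$ from its zeros. By Fubini's theorem, $|\partial_w\pi_{i\nu j}|\le\Lambda|\pi_{i\nu j}|$ outside a subset of the cube of relative measure $O(1/(\Lambda\ell))$. There are $O(1/\ell)$ polynomials. So for $\Lambda=C\ell^{-2}$ with $C$ large, all these inequalities hold at some point $w_1$. If $t_\nu\in J$, the equivalence of norms on polynomials in $t$ gives $|\pi_{i\nu j}(w_1)|\ls\sup_J|F_i(\cdot,w_1)|+M\ell^N$, and the lemma follows.
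\end{proof}

\begin{prop}\label{flat}
Assume that $f$ has no finite sign change, and let $I_\sigma\subset I$ be $\sigma$-crossings of $f(\cdot,w^0)$, with $\sigma\to0$. For small $\sigma$ there are $w_1$ and $s$, with $|w_1-w^0|\le\sigma^2$ and $\sigma^{14}\le s\le\sigma^{12}$, and an $s$-crossing $J\subset I_\sigma$ of $f(\cdot,w_1)$ such that
\begin{gather}
\int_J|f(t,w_1)|\,dt=o(s),\label{intf}\\
|f(t,w)|\ls s\qquad\text{for }t\in J,\ |w-w_1|\le s^{1/3}.\label{box}
\end{gather}
\end{prop}

\begin{proof}
Put $\ell=\sigma^2$, and choose $w_1$ by applying Lemma~\ref{generic}, with $N=7$, to $f$ and the components of $\partial_wf$. At the left and right ends of $I_\sigma$ we have $f(\cdot,w_1)\ge\sigma/2$ and $f(\cdot,w_1)\le-\sigma/2$ respectively.

Let the integer $k$ tend to infinity so slowly that $k^k\le1/\ell$. There are nested intervals $I_\sigma\supset J_0\supset\dots\supset J_k$, where $J_j$ is an $\ell^6k^{-j}$-crossing of $f(\cdot,w_1)$. For some $j<k$ we have $|J_j\setminus J_{j+1}|\le|I|/k$. Put $J=J_j$ and $s=\ell^6k^{-j}$. Then $\ell^7\le s\le\ell^6$, and the integral in \eqref{intf} is at most $2|I|s/k$.

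Since there is no finite sign change, $f(\cdot,w_1)$ has a zero of infinite order in $J$. Thus $s\ls|J|^8$, so $|J|\ge\ell$ for small $\sigma$. Lemma~\ref{generic} now gives $|\partial_wf|\ls s\ell^{-2}$ and $|\partial_w^2f|\ls s\ell^{-4}$ on $J\times\{w_1\}$. As $s^{1/3}\le\ell^2$, Taylor's formula gives \eqref{box}.
\end{proof}

\section{The Change of Sign outside $\st$}

It remains to deal with the normal derivative $\partial_\eta G$, which is small in~\cite{Dsub} because of \eqref{old}. We shall move a distance $O(s)$ away from $\st$. At this distance $G$ is essentially affine in $\zeta=\eta/s$, and the following lemma applies.

\begin{lem}\label{affine}
Fix $0<c_0\le1$ and $C_0$. For a sequence $R\to\infty$, let $J=[t_-,t_+]$ have length $T\ls1$, and let
\[
\psi(t,y,\zeta)=\varphi(t,y)+A(t,y)\cdot\zeta,\qquad t\in J,\quad|y|\le c_0,\quad|\zeta|\le c_0,
\]
be real. Assume that $|\varphi|\ls1$, that $A$ and $R^{-C_0}\varphi$ are bounded in $C^\infty$, and that $\psi(t_-,y,\zeta)\ge1/2$ and $\psi(t_+,y,\zeta)\le-1/2$.

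Then for large $R$ there are a point $(y_2,\zeta_2)$, a $\nu$-crossing $J_2\subset J$ of $\psi(\cdot,y_2,\zeta_2)$ with $\nu\le1$ and length $T_2$, and a $\nu T_2$-ellipsoid $E'$ with center $(y_2,\zeta_2)$, such that $\nu T_2\gs R^{-100}T$ and
\begin{equation}\label{affconc}
|y|\ls R^{-1/2},\quad|\zeta|\le\min(c_0,RT),\quad|\psi(t,y,\zeta)-\psi(t,y_2,\zeta_2)|\ls\nu R^{-1/4}
\end{equation}
on $J_2\times E'$.
\end{lem}

\begin{proof}
Suppose first that $T\le1/R$. By \eqref{interp} we have $|\partial_t\varphi|\ls1/T$ and $|\partial_y\varphi|\ls R^{1/4}$. Take $y_2=\zeta_2=0$, $\nu=1/2$ and any $\nu$-crossing $J_2\subset J$. Then $T_2\gs T$. The ellipsoid with semiaxes $R^{-1/2}$ in $y$ and $\nu T_2R^{1/2}$ in $\zeta$ satisfies \eqref{affconc}.

From now on $T>1/R$. Then \eqref{interp} shows that the derivatives of $\psi$ of order $k$ are $O(R^k)$. Put $\alpha=R^{-20}$. Lemma~\ref{generic} in the variable $y$, with $\ell=R^{-5}$ and $N=5$, gives $y_2$ with $|y_2|\le R^{-5}$ such that, at $y=y_2$,
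\begin{equation}\label{geny}
\sup_{J'}\big(|\partial_y\varphi|+|\partial_yA|\big)\ls R^{10}\Big(\sup_{J'}\big(|\varphi|+|A|\big)+\alpha\Big)
\end{equation}
for all intervals $J'\subset J$ with $|J'|\ge R^{-5}$.

Write $A(t)=A(t,y_2)$, and use the Euclidean norm for $A$. Starting from $t_-$, mark the successive first times at which $|A|$ takes the values $\alpha$ and $2\alpha$ alternately. Begin with $2\alpha$ if $|A(t_-)|\le\alpha$, and with $\alpha$ otherwise. This gives $t_-=t_0<\dots<t_k=t_+$ such that $|A(t_i)|\ge\alpha$ for $0<i<k$, and on each $[t_i,t_{i+1}]$ either $|A|\le2\alpha$ or $|A|\ge\alpha$. We have $k\ls R$. In fact, on an interval of length $1/R$ the function $A$ differs by $o(\alpha)$ from a polynomial $\pi$ of degree $20$, and $|\pi|^2-2\alpha^2$ changes sign between consecutive marked points.

We can choose $\zeta_2$ with $|\zeta_2|\le c_0/2$ so that $\psi_2(t)=\psi(t,y_2,\zeta_2)$ satisfies
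\begin{gather}
|\psi_2(t_i)|\ge\alpha R^{-2}\quad\text{for all }i,\label{z1}\\
|\psi_2'(t)|\ge\max_j|A_j(t)|/R\quad\text{whenever }\psi_2(t)=0.\label{z2}
\end{gather}
In fact, \eqref{z1} holds at $t_\pm$, and the other points exclude $O(R)$ slabs of width at most $2R^{-2}$. For \eqref{z2}, fix $j$ and all the components of $\zeta$ except the $j$th, which we call $z$. Where $A_j\ne0$ we can write $\psi=A_j(t)(z-F(t))$, and $\partial_t\psi=-A_jF'$ at the zeros. So the excluded values of $z$ lie in $F(\{|F'|<1/R\})$, which has measure at most $T/R$. Altogether a set of measure $O(1/R)$ is excluded.

By \eqref{z1} there is an $i$ with $\psi_2(t_i)\ge\alpha R^{-2}$ and $\psi_2(t_{i+1})\le-\alpha R^{-2}$. There are two cases.

\emph{Case 1: $|A|\le2\alpha$ on $[t_i,t_{i+1}]$.} Let $\nu=\alpha R^{-2}$, and let $J_2$ be a $\nu$-crossing in this interval. Then $T_2\gs\nu/R$, so $\nu T_2\gs R^{-45}$. Let $E'$ have the semiaxes $\rho=\alpha RT_2$ in $y$ and $R^{-3}$ in $\zeta$.

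We claim that $T_2|\partial_y\psi|\ls R^{-4}$ on $J_2\times E'$. If $T_2\le R^{-5}$ this is clear. Otherwise \eqref{geny} applies, and $|\varphi|+|A|\ls\alpha$ on $J_2\times\{y_2\}$. This gives $|\partial_y\psi|\ls R^{10}\alpha+R^2\rho\ls R^{-10}$, which proves the claim. Hence on $J_2\times E'$
\[
|\psi-\psi_2|\ls\alpha R^{-3}+\rho\sup|\partial_y\psi|\ls\alpha R^{-3}=\nu/R .
\]

\emph{Case 2: $|A|\ge\alpha$ on $[t_i,t_{i+1}]$.} Let $t_*$ be the first zero of $\psi_2$ in this interval, and put $\beta=-\psi_2'(t_*)$. By \eqref{z2} we have $R^{-21}\ls\beta\ls R$. The distance from $t_*$ to $t_\pm$ is $\gs1/R$, and $\psi_2'=-\beta+O(R^{-28})$ when $|t-t_*|\le2R^{-30}$. So with $\nu=\beta R^{-30}$ there is a $\nu$-crossing $J_2\ni t_*$ of length $T_2\asymp R^{-30}$. For $h=\nu T_2$ we get
\[
R^{-81}\ls h\ls R^{-59},\qquad h\asymp\nu R^{-30},\qquad h^{1/2}\asymp\nu\beta^{-1/2}\ls\nu R^{11}.
\]
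Choose orthonormal symplectic axes in $(y,\zeta)$, the first of which is parallel to $\nabla_{y,\zeta}\psi(t_*,y_2,\zeta_2)$. Let $E'$ have the semiaxis $h^{1/2}R^{-13}$ on the first axis, $h^{1/2}R^{13}$ on the conjugate one, and $h^{1/2}$ on the others. Its diameter is $O(R^{-16})$. On $J_2\times E'$ Taylor's formula gives
\[
|\psi-\psi_2|\ls R\,h^{1/2}R^{-13}+R^2\big(T_2+h^{1/2}R^{13}\big)h^{1/2}R^{13}\ls\nu/R .
\]
Since $RT>1$, we have \eqref{affconc} in both cases.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sproof}

Suppose that $P$ is solvable at $\Gamma$, and take $\mathcal U$ from Lemma~\ref{noquasi}. By Proposition~\ref{finite}, $f$ has no finite sign change. By (H) there are $c_1>0$, a sequence $\sigma\to0$ and $\sigma$-crossings $I_\sigma$ of $f(\cdot,w^0)$ with
\begin{equation}\label{hb}
\int_{I_\sigma}\sup_{|y|\le c_1}\mn{b(t,0,w^0,y,0)}\,dt\ls\sigma^\varepsilon .
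\end{equation}
Take $w_1$, $s$ and $J=[t_-,t_+]$ from Proposition~\ref{flat}, and put $T=|J|$. We may assume that $I_\sigma$ converges to a point, or to an interval on which $f(\cdot,w^0)=0$. Then \eqref{lift} gives
\begin{equation}\label{drift}
\int_J|\partial_\eta r(t,w_1,0,0)|\,dt\to0 .
\end{equation}

Let $r_1(t,y,\eta)$ and $G_1(t,y,\eta)$ be the Taylor polynomials of degree one in $\eta$ of $r$ and $G$ at $w=w_1$, $\eta=0$. By \eqref{gron} and \eqref{box} we have $|r|+|G|\ls s$ when $t\in J$, $|w-w_1|\le s^{1/3}$, $\eta=0$ and $y$ is small. So \eqref{interp} with $N=3$ gives $|\partial_wr|+|\partial_wG|\ls s^{2/3}$ there. Hence, for small $y$,
\begin{equation}\label{freeze}
|r-r_1|+|G-G_1|\ls s^{7/6}\qquad\text{if }t\in J,\ |w-w_1|\ls s^{1/2},\ |\eta|\ls s .
\end{equation}

We remove $r_1$ by a conjugation. Cut off its coefficients outside a fixed neighborhood of $I\times\{y=0\}$. Let $\chi_t(y,\eta)=(Y,H)$ be the Hamilton flow of $r_1$, and let $\mathcal T_t$ be the unitary propagator of $D_t+\lambda r_1^w$, both equal to the identity at $t=t_-$. Put $(\mathcal Tu)(t)=\mathcal T_tu(t)$. Since $r_1$ is affine in $\eta$, the operator $\mathcal T$ is a change of the $y$ variables followed by multiplication with a Jacobian factor and with $e^{i\lambda\Phi(t,y)}$, where $\Phi$ is real. These data are uniformly smooth. Therefore $\mathcal T^{-1}\mathcal P\mathcal T$ again has the form \eqref{scl}, with $q$, $\vartheta$ and $b$ composed with
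\[
\chi(t,\tau,w,y,\eta)=\big(t,\ \tau-r_1(t,Y,H),\ w,\ Y,\ H\big).
\]
By \eqref{q},
\begin{equation}\label{qchi}
q\circ\chi=(e\circ\chi)\big(\tau+(r-r_1)\circ\chi\big)+iG\circ\chi .
\end{equation}

Hamilton's equations read $\dot Y=\partial_\eta r$ and $\dot H=-\partial_yr-(\partial_y\partial_\eta r)H$, with the derivatives evaluated at $(t,w_1,Y,0)$. By Gronwall's inequality, \eqref{drift} and \eqref{gron}, we have for $t\in J$ and small $y$
\begin{equation}\label{flow}
|Y|\ls|y|+o(1),\qquad|H|\ls|\eta|+\int_J|f(t,w_1)|\,dt .
\end{equation}
The function $G_1(t,\chi_t(y,\eta))$ is affine in $\eta$, with coefficients bounded in $C^\infty$. Put
\[
\psi(t,y,\zeta)=s^{-1}G_1(t,\chi_t(y,s\zeta)).
\]
By \eqref{gron}, \eqref{intf} and \eqref{flow},
\[
|\psi(t,y,\zeta)-f(t,w_1)/s|\ls|Y|+|H|/s\ls|y|+|\zeta|+o(1),\qquad t\in J .
\]
So Lemma~\ref{affine} applies with a small fixed $c_0$ and $R=\sigma^{-\varepsilon/1000}$, since $1/s$ is bounded by a fixed power of $R$.

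We now apply Proposition~\ref{transport} to $\mathcal T^{-1}\mathcal P\mathcal T$. We use the level $s_2=\nu s$, the crossing $J_2$, and
\[
W_0=(w_1,y_2,s\zeta_2),\qquad g(t)=s\psi(t,y_2,\zeta_2),\qquad e(t)=e(\chi(t,0,W_0)).
\]
The map $(y,\zeta)\mapsto(y,s\zeta)$ takes $E'$ to an $s_2T_2$-ellipsoid. Let $E$ be the $s_2T_2$-ellipsoid obtained by extending its symplectic map by the identity in $w$. Its diameter is $O(R^{-1/2})$, and $|w-w_1|\ls s^{1/2}$ on $E$.

Since $\nu\gs R^{-100}$ and $s^{1/6}\le\sigma^2$, we have $s^{7/6}\ls s_2/R$. Let $t\in J_2$, $|\tau|\le s_2$ and $W\in E$. Then \eqref{freeze}, \eqref{qchi} and \eqref{affconc} give
\[
|q\circ\chi-e(t)\tau-ig(t)|\ls s_2R^{-1/4},
\]
and \eqref{flow} and \eqref{affconc} give
\[
|\vartheta\circ\chi|=|H|\ls sRT\ls R^{101}s_2T_2 .
\]
So we take $\mu=R^{101}$. The point $\chi(t,0,W)$ is within $O(\sigma^2)$ of $(t,0,w^0,Y,0)$, and $Y=o(1)$. By \eqref{hb} the left side of \eqref{hyp2} is therefore $\ls R^{202}\sigma^\varepsilon\le1/R$. Since $s_2\gs\sigma^{15}$, all the hypotheses hold with $\kappa=\varepsilon/60000$, after passing to a subsequence.

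Proposition~\ref{transport} gives a sequence $u$ with $\mn{\mathcal Tu}=1$ and $\mn{\mathcal P\mathcal Tu}\ls\lambda^{-N_0}$. The distance from $\chi(t,0,W_0)$ to $\gamma(t)$ tends to zero uniformly on $J_2$, so $\mathcal Tu$ is concentrated in $\Gamma$. This contradicts Lemma~\ref{noquasi} and proves Theorem~\ref{main}.\qed

\section{The proof of Theorem \ref{converse}}\label{sconv}

By Theorem~\ref{main} and the Hahn--Banach theorem, it suffices to prove \eqref{apriori} for some real $V$ when (H) fails. It is well known that high frequencies in a Schr\"odinger equation leave a bounded set quickly; this is the basis of short time observability~\cite{L}. We shall choose $V$ so that it moves a small but definite part of any solution to high frequencies.

In this section $\mn\cdot$ is the $L^2$ norm in $y$, and $\hat u$ is the Fourier transform in $x$. Since $bD_y^2+V$ is symmetric,
\[
\Big|\frac d{dt}\mn{\hat u}+\xi f(t)\mn{\hat u}\Big|\le\mn{\widehat{P_V^*u}}
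\]
almost everywhere. When $\xi$ is bounded from above, we integrate from $t=\pm2$ towards $0$ and get $\sup_t\mn{\hat u}\ls\int\mn{\widehat{P_V^*u}}\,dt$. When $\xi>0$, we integrate from $0$ and get $\sup_t\mn{\hat u}\le\mn{\hat u(0)}+\int\mn{\widehat{P_V^*u}}\,dt$. So by Parseval's formula it suffices to show that
\begin{equation}\label{goal}
\mn{\hat u(0)}\ls\xi\int\mn{\widehat{P_V^*u}}\,dt\qquad\text{for large }\xi .
\end{equation}

Let $I_\sigma$ be the interval bounded by the points nearest to $0$ where $f=\pm\sigma$. Then $\mathcal H(\sigma)\asymp\int_{I_\sigma}|b|\,dt$. With $F(t)=\int_0^tf\,dt'$ we have $0\le\xi F\le1$ on $I_{1/\xi}$. The function $v=e^{\xi F}\hat u$ satisfies
\begin{equation}\label{schr}
(D_t+bD_y^2+V)v=g,\qquad v=0\ \text{ for }|y|\ge1,
\end{equation}
with $g=e^{\xi F}\widehat{P_V^*u}$. For a smooth solution of \eqref{schr} on a compact interval we write $M=\max\mn{v(t)}$ and $G=\int\mn{g(t)}\,dt$. Observe that $\mn{v(t)}$ varies by at most $G$.

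\begin{lem}\label{escape}
There is a function $\varrho(\Lambda)=O(\Lambda^{-\infty})$ with the following property. Let \eqref{schr} hold on an interval where $V=0$, $b$ has constant sign and $\Lambda\int|b|\,dt>18$. If $\Pi$ is the projection on the frequencies $|\eta|\ge2\Lambda$, then $\mn{\Pi v(t)}\le4G+2\varrho(\Lambda)M$ on this interval.
\end{lem}

\begin{proof}
Fix $\phi\in C^\infty(\br)$ with $0\le\phi\le1$, equal to $0$ for $\eta\le1$ and to $1$ for $\eta\ge2$. Its inverse Fourier transform $\check\phi$ is smooth and rapidly decreasing away from $0$. Put
\[
\varrho(\Lambda)=2\int_{|y|\ge1}|y|\,\Lambda|\check\phi(\Lambda y)|\,dy,\qquad v_+=\phi(D_y/\Lambda)v,\qquad M_+=\max\mn{v_+}.
\]
Treating $|y|\le2$ and $|y|>2$ separately, and using the support of $v$, we get $\mn{yv_+}\le2M_++\varrho M$. Moreover
\[
\frac d{dt}(yv_+,v_+)=2b(D_yv_+,v_+)+2\re\big(i\phi(D_y/\Lambda)g,yv_+\big).
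\]
Suppose that $M_+>2G+\varrho M$. Then $\mn{v_+}\ge M_+-G>M_+/2$ on the whole interval. Since $(D_yv_+,v_+)\ge\Lambda\mn{v_+}^2$, integration gives
\[
9M_+^2<2\Lambda(M_+/2)^2\int|b|\,dt\le2(M_++G)(2M_++\varrho M)\le9M_+^2,
\]
which is absurd. So $M_+\le2G+\varrho M$. The negative frequencies are treated in the same way.
\end{proof}

Fix $0\le h_0\in C_0^\infty(0,1)$ with integral $1$.

\begin{lem}\label{kick}
Let \eqref{schr} hold on the union of three consecutive intervals $J_1,J_2,J_3\subset[-1,1]$, on which $b$ has constant sign. Assume that $\Lambda\int_{J_i}|b|\,dt>18$ for $i=1,3$, that $J_2=[t_1,t_2]$ has length $\Lambda^{-3}$, and that
\begin{equation}\label{V}
V=\delta\Lambda^3h_0\big(\Lambda^3(t-t_1)\big)\cos(4\Lambda y)
\end{equation}
there. If $\delta>0$ and $1/\Lambda$ are small enough and $\varrho(\Lambda)\le\delta^2$, then $M\ls G/\delta$.
\end{lem}

\begin{proof}
Lemma~\ref{escape} gives $\mn{\Pi v(t_i)}\ls G+\delta^2M$ for $i=1,2$. Put $v_0=(1-\Pi)v(t_1)$ and $U(t)=\exp(-iD_y^2\int_{t_1}^tb\,dt')$. Duhamel's formula reads
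\[
U(t)^{-1}v(t)=v(t_1)+i\int_{t_1}^tU(t')^{-1}(g-Vv)\,dt' .
\]
It first gives $v(t)=U(t)v_0+O(G+\delta M)$ on $J_2$. Both $v_0$ and $\cos(4\Lambda y)v_0$ have spectrum in $|\eta|\le6\Lambda$, where $U(t)=1+O(1/\Lambda)$ for $t\in J_2$. Inserting this in the formula, we get
\[
U(t_2)^{-1}v(t_2)=v(t_1)-i\delta\cos(4\Lambda y)v_0+O\big(G+\delta(\delta+1/\Lambda)M\big).
\]
Now $\cos(4\Lambda y)v_0$ is in the range of $\Pi$ and has norm $\mn{v_0}/\sqrt2$. Applying $\Pi$, we find $\delta\mn{v_0}\ls G+\delta(\delta+1/\Lambda)M$. Since $M\le\mn{v_0}+\mn{\Pi v(t_1)}+G$, the same bound holds for $\delta M$, and the last term can be absorbed.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{converse}]
Let $\sigma_k$ be the supremum of the $\sigma\le\min|f(\pm1)|$ for which $\int_{I_\sigma}|b|\,dt<2^{2-k}$, with $\sigma_k=0$ if there are none. Since (H) fails, $\sigma_k=O(2^{-Nk})$ for every $N$. The same is true of
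\[
\delta_k=\sigma_k+\varrho(8^k)^{1/2}+2^{-k^2}.
\]
Put $\beta(t)=\big|\int_0^t|b|\,dt'\big|$. Whenever $\beta(\pm1)\ge2^{-k}$, let $K_k^\pm$ be the interval where $0<\pm t<1$ and $2^{-k-1}<\beta<2^{-k}$. These intervals are disjoint, and $|b|$ has integral $2^{-k-1}$ over $K_k^\pm$. Since $b$ is bounded and Lipschitz continuous on $[-1,1]$, the interval $K_k^\pm$ contains an interval of length $\gs2^{-k}$ on which $|b|\ge2^{-k-2}$.

So for $k\ge k_0$, with $k_0$ large, $K_k^\pm$ contains intervals $J_1,J_2,J_3$ as in Lemma~\ref{kick}, with $\Lambda=8^k$ and $\delta=\delta_k$. Let $V$ be the sum of the corresponding functions \eqref{V}. The sum converges in $C^\infty$ because of the decay of $\delta_k$.

For large $\xi$, let $k\ge k_0$ be the least integer with $\int_{I_{1/\xi}}|b|\,dt\ge2^{1-k}$. Then $I_{1/\xi}$ contains $K_k^+$ or $K_k^-$. Either $k=k_0$ or $1/\xi\le\sigma_k\le\delta_k$, so $1/\delta_k\ls\xi$. Lemma~\ref{kick} gives
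\[
\mn{v(0)}\ls\xi\int_{I_{1/\xi}}\mn g\,dt,
\]
which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{moduli}]
Under the hypotheses in (i) we have $\mathcal H(\sigma)\ls\omega(C\sigma)$, by \eqref{leaf}. So (ii) implies (i) by Theorem~\ref{main}.

If (ii) fails, then $b_k=\min\big(e^{-\sqrt k},\omega(e^{-k-2})\big)$ satisfies $\log b_k=o(k)$. In \eqref{model} take
\[
f(t)=\sgn(t)e^{-1/|t|},\qquad b(t)=\sum_{k\ge1}b_kh_0\big(k(k+1)t-k\big).
\]
Then $b\in C^\infty$, and the $k$th term is supported where $1/(k+1)<t<1/k$. There $|p_s|\ge e^{-k-2}$ when $\xi$ is near $1$, so $|b|\ls\omega(|p_s|)$ near $\Gamma$. Also $|dp_s\wedge d\overline p_s|\ls|f|+|f'|\ls|p_s|^{1/2}$. With $k=\lceil\log(1/\sigma)\rceil$ we get $\mathcal H(\sigma)\gs b_k/k^2=\sigma^{o(1)}$. Thus (H) fails, and Theorem~\ref{converse} gives the counterexample.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex1}]
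Let $v$ be the Gaussian solution of $(D_t+t^2D_y^2)v=0$ with $v(0,y)=e^{-y^2\log^2\lambda}$, and let $0\not\equiv\phi\in C_0^\infty(\br)$. Then
\[
u=v(t,y)\int e^{ix\xi-\xi F(t)}\phi\big((\xi-\lambda)/\sqrt\lambda\,\big)\,d\xi
\]
solves $P_0^*u=0$. For $|t|\ge2/\log\lambda$ we have $\lambda F(t)\gs\lambda^{1/4}$. For $|t|\le2/\log\lambda$ we have $|t|^3\log^2\lambda\ls1$, so $|v|\le e^{-cy^2\log^2\lambda}$ with $c>0$. Integration by parts in $\xi$ gives rapid decay for $x\ne0$. So $u$ and its derivatives are $O(\lambda^{-\infty})$ outside any neighborhood of the origin. After a cutoff and normalization, $u$ is concentrated at $\gamma(0)$ and $P_0^*u=O(\lambda^{-\infty})$. By the proof of Lemma~\ref{noquasi}, $P_0$ is not solvable at $\Gamma$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex2}]
As above, it suffices to estimate $v(0)$ for large $\xi$, where now $v=e^{\xi t^4/4}\hat u$ and $(D_t+D_y^2+\xi ty)v=g$. We work on $[0,2h]$ with $\xi h^3=3$, where $\xi t^4$ is bounded. Put $G_1=\int_0^{2h}(\mn g+\mn{D_yg})\,dt$ and $Y(t)=(yv,v)$, so that $|Y|\le M^2$. We have
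\[
Y'=2(D_yv,v)+O(M\mn g),\qquad(D_yv,v)'=-\xi t\mn v^2+O(M\mn{D_yg}).
\]
If $M\ge G$, two integrations give
\[
4M^2\ge|Y(0)-2Y(h)+Y(2h)|\ge2\xi h^3(M-G)^2-CMG_1 .
\]
Since $2\xi h^3=6$, we get $M\ls G_1$ in any case, and \eqref{apriori} follows.
\end{proof}

\end{document}
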